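# A SHORT PROOF OF THE SCREEN AND CLEAN THEOREM

Claude

*Autonomous unpublished manuscript*

How much lasso theory is needed to justify the screen and clean method of Wasserman and Roeder? We show that very little is. A sparse coefficient vector that omits a relevant variable fits worse than the truth by a fixed margin. This one fact, applied to the lasso and then to cross-validation, shows that screening retains every relevant variable. No rate of convergence for the lasso is needed, and no approximation of the loss by the cross-validation score. We recover type I error control, consistency and the confidence sandwich under the original assumptions.

**1. Introduction.** Consider i.i.d. observations from the linear model

$$Y_i=X_i^T\beta+\varepsilon_i,\qquad X_i\in\mathbb R^p,\quad p=p_n>n,$$

and put $D=\{j:\beta_j\ne0\}$ and $s=|D|$. Wasserman and Roeder (2009) estimate $D$ from three independent samples. The first supplies a path of lasso models [Tibshirani (1996)], the second chooses among them, and the third tests the variables in the chosen model. Their main result, Theorem 4.1, says that the chosen model contains $D$ with probability tending to 1, and that the asymptotic chance of any false selection is at most $\alpha$. Our aim is a short, self-contained proof of this result.

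The original proof has three ingredients. It imports bounds on the $\ell_2$ error and the size of the lasso from Meinshausen and Yu (2009). It bounds the loss of all small least-squares fits. Finally, it shows that the cross-validation score tracks this loss uniformly, by comparing two sample covariance matrices entry by entry.

Today the first ingredient could be taken from the restricted eigenvalue theory of Bickel, Ritov and Tsybakov (2009) and Belloni and Chernozhukov (2013), but that route also passes through an estimation rate. Other closely related work assumes what must be proved here. Meinshausen, Meier and Bühlmann (2009) take successful screening as a hypothesis. Feng and Yu (2019), who study another form of cross-validation, assume that the path contains a correct model.

We work instead with the excess residual sum of squares,

$$Q(\theta)=n^{-1}\big(\|Y-X\theta\|^2-\|Y-X\beta\|^2\big).$$

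There is a constant $\gamma>0$ such that a sufficiently sparse $\theta$ omitting a member of $D$ has $Q(\theta)>\gamma$ in every sample. By its very definition, the lasso with penalty $\lambda$ has $Q\le\lambda\|\beta\|_1/n$. So a penalty equal to a small constant times $n$, far above the noise level, omits nothing. It also selects only boundedly many variables. The refit of this one model then beats every underfitted candidate on the second sample.

Several of the tools are familiar. Comparing the lasso with $\beta$ is the "basic inequality" [Bühlmann and van de Geer (2011), Chapter 6]. The separation of underfitted from correct models appears in Shao (1993), and our lower bound on the loss is the one in Lemma 3.1 of Wasserman and Roeder (2009). The size bound in our Lemma 3.1 and the truncation in (8) follow Meinshausen and Yu (2009). All of these are proved below. Our contribution is the shorter route between them, together with the treatment of models larger than those covered by the eigenvalue assumption.

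*Notation.* The samples $\mathcal D_1,\mathcal D_2,\mathcal D_3$ each have size $n$. For the sample under discussion, $X$ is the design matrix, $X_{\bullet j}$ its $j$th column, $X_M$ the submatrix with columns in $M$, and $P_M$ the projection onto their span. The Euclidean norm is $\|\cdot\|$, and $\|u\|_X=\|Xu\|/\sqrt n$. A vector is $m$-sparse if it has at most $m$ nonzero entries. The smallest and largest eigenvalues of $X_M^TX_M/n$ over all $|M|=m$ are $\phi_n(m)$ and $\Phi_n(m)$. We let $Z\sim N(0,1)$ and define $z_u$ by $\mathbb P(Z>z_u)=u$. "With high probability" means with probability tending to 1, and inequalities are asserted for all large $n$.

*Summary of assumptions.* The assumptions are those of Wasserman and Roeder (2009).

(A1) The errors are $N(0,\sigma^2)$ and independent of the covariates.

(A2) $p\le c_1e^{n^{c_2}}$ for constants $c_1>0$ and $0\le c_2<1$.

(A3) $s=O(1)$, and $|\beta_j|\ge\psi>0$ for $j\in D$.

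(A4) For positive constants $C_0,C_1,\kappa$, almost surely $\limsup\Phi_n(n)\le C_0$, $\liminf\phi_n(\lfloor C_1\log n\rfloor)\ge\kappa$, and $\phi_n(n)>0$ for every $n$.

(A5) Each covariate has mean 0 and variance 1, and is bounded in absolute value by a constant $B$.

As in that paper, where $\psi$ and $\mathbb E(Y_i^2)$ are constants, the sizes of the signal and the noise do not drift with $n$. We write $H$ for a positive constant with $\|\beta\|_1\le H$. The law of the covariates may depend on $n$.

**2. Loss and cross-validation.** Candidate models will have at most $k=\lfloor A\log n\rfloor$ variables, where $A>0$ is any constant. Set

$$\ell=\lfloor C_1\log n\rfloor,\quad r=k+s,\quad a=\frac\kappa2,\quad b=2C_0,\quad \gamma=\frac{a\psi^2}{4},\quad \delta^2=\frac{4\sigma^2r\log(2p)}{n}.$$

By (A2), $\delta\to0$. The loss of a vector $\theta$ is $L(\theta)=\|\theta-\beta\|_X^2$. We write $L_i$ and $Q_i$ when $L$ and $Q$ are computed from $\mathcal D_i$.

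LEMMA 2.1. *There is an event $E_n$ of high probability on which the following hold in each sample. First, $\|\varepsilon\|\le2\sigma\sqrt n$, and $\|P_M\varepsilon\|\le\delta\sqrt n$ whenever $|M|\le r$. Second,*

$$\|u\|_X^2\ge a\|u\|^2\ \text{ for $\ell$-sparse }u,\qquad \|u\|_X^2\le b\|u\|^2\ \text{ for $n$-sparse }u.\tag{1}$$

*Third, every $k$-sparse $\theta$ satisfies*

$$\tfrac12L(\theta)-2\delta^2\le Q(\theta)\le\tfrac32L(\theta)+2\delta^2.\tag{2}$$

*Finally, if $\theta$ is $\min(k,\ell-s)$-sparse and $\theta_j=0$ for some $j\in D$, then*

$$L(\theta)>\gamma\quad\text{and}\quad Q(\theta)>\gamma.\tag{3}$$

We also use the upper bound in (1) in its transposed form: $\|X_M^Ty\|^2\le bn\|y\|^2$ for $|M|\le n$.

**3. The multi-stage lasso.** The procedure is as follows.

1. Stage I. On $\mathcal D_1$, let $\widetilde\beta(\lambda)$ minimize $\|Y-X\theta\|^2+\lambda\|\theta\|_1$, and let $\widehat S_n(\lambda)$ be its support. Put $\Lambda_n=\{\lambda:|\widehat S_n(\lambda)|\le k\}$. For $\lambda\in\Lambda_n$, let $\widehat\beta(\lambda)$ be the least-squares fit on $\mathcal D_1$ using the variables in $\widehat S_n(\lambda)$.
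2. Stage II. Choose $\widehat\lambda\in\Lambda_n$ to minimize the squared prediction error of $\widehat\beta(\lambda)$ on $\mathcal D_2$, or equivalently $Q_2(\widehat\beta(\lambda))$. Put $\widehat S_n=\widehat S_n(\widehat\lambda)$ and $m=|\widehat S_n|$.
3. Stage III. Fit $\widehat S_n$ by least squares on $\mathcal D_3$, with $t$-statistics $T_j$. Report $\widehat D_n=\{j\in\widehat S_n:|T_j|>c_n\}$, where $c_n=z_{\alpha/2m}$. If $m=0$, report the empty set.

3.1. *The path.* We cut the lasso path at $\lambda_0=n\gamma/H$. Above the cut the models are small, and below it they contain $D$.

LEMMA 3.1. *There is a constant $K$ such that, on $E_n$, $|\widehat S_n(\lambda)|\le K$ for all $\lambda\ge\lambda_0$.*

LEMMA 3.2. *With high probability, $D\subset\widehat S_n(\lambda)$ for all $\lambda\in\Lambda_n$ with $\lambda\le\lambda_0$.*

3.2. *Screening and cleaning.* The next statement is Theorem 4.1 of Wasserman and Roeder (2009). The corollary comprises their Theorems 4.2 and 4.3.

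THEOREM 3.3. *Under* (A1)–(A5), *the following hold for every $A>0$ and $\alpha\in(0,1)$.*

1. *If $\lambda_*$ minimizes $L_1(\widehat\beta(\lambda))$ over $\Lambda_n$, then $\mathbb P(D\subset\widehat S_n(\lambda_*))\to1$.*
2. $\mathbb P(D\subset\widehat S_n)\to1$.
3. $\limsup_n\mathbb P(\widehat D_n\cap D^c\ne\varnothing)\le\alpha$.

COROLLARY 3.4. *For fixed $\alpha$, $\liminf_n\mathbb P(\widehat D_n\subset D\subset\widehat S_n)\ge1-\alpha$. If instead $\alpha=\alpha_n\to0$ with $\sqrt n\,\alpha_n\to\infty$, then $\mathbb P(\widehat D_n=D)\to1$.*

REMARK 3.5. The original theorem is stated for every $A>0$. Its proof uses a lower bound on $\phi_n(k+s)$, which (A4) supplies when $A<C_1$. In that range Lemma 3.2 takes one line. The range $A\ge C_1$ needs a short additional argument, given at the end of Section 4.

**4. Proofs.** Given $X$, the variable $\|P_M\varepsilon\|^2/\sigma^2$ is chi-squared with at most $|M|$ degrees of freedom. Since $\mathbb Ee^{Z^2/4}=\sqrt2$, Markov's inequality gives

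$$\mathbb P\big(\|P_M\varepsilon\|^2>\sigma^2x\mid X\big)\le2^{|M|/2}e^{-x/4}.\tag{4}$$

PROOF OF LEMMA 2.1. The three samples have the same law, so it suffices to treat one. The bound on $\|\varepsilon\|$ holds with high probability by the law of large numbers, and (1) does so by (A4). Take $x=4r\log(2p)$ in (4) and sum over the at most $p^r$ sets of size $r$. The bound on the projections then fails with probability at most $2^{-r/2}\to0$.

For $k$-sparse $\theta$, apply that bound to the support of $\theta-\beta$:

$$|Q(\theta)-L(\theta)|=\frac2n\,|\varepsilon^TX(\theta-\beta)|\le2\delta\sqrt{L(\theta)}\le\tfrac12L(\theta)+2\delta^2.$$

This is (2). In (3), $\theta-\beta$ is $\ell$-sparse and has an entry of size at least $\psi$. Hence $L(\theta)\ge a\psi^2=4\gamma$ and $Q(\theta)\ge2\gamma-2\delta^2>\gamma$. $\square$

PROOF OF LEMMA 3.1. Let $y=Y-X\widetilde\beta(\lambda)$. Comparing the lasso objective with its value at $0$ gives $\|y\|\le\|Y\|\le R\sqrt n$, where $R=H\sqrt b+2\sigma$. Differentiating in a nonzero coordinate gives $|X_{\bullet j}^Ty|=\lambda/2$. So every $M\subset\widehat S_n(\lambda)$ with $|M|\le\ell$ satisfies

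$$|M|\lambda^2/4=\|X_M^Ty\|^2\le bR^2n^2.$$

For $\lambda\ge\lambda_0$, this says $|M|\le K:=4bR^2H^2/\gamma^2$. As $K<\ell$, the support has no subset of size $\ell$, and we may take $M=\widehat S_n(\lambda)$. $\square$

PROOF OF LEMMA 3.2 FOR $A<C_1$. Comparing the lasso objective with its value at $\beta$ gives

$$Q_1(\widetilde\beta(\lambda))\le\lambda\|\beta\|_1/n\le\gamma\qquad(\lambda\le\lambda_0).\tag{5}$$

Since $k\le\ell-s$, the claim follows from (3). $\square$

PROOF OF THEOREM 3.3. *Parts 1 and 2.* Work on the intersection of $E_n$ with the event of Lemma 3.2. By Lemmas 3.1 and 3.2, $\lambda_0\in\Lambda_n$, and $\widehat S_n(\lambda_0)$ contains $D$ and has at most $K$ members. Let $\theta_0=\widehat\beta(\lambda_0)$. The vector $\beta$ competes in this least-squares problem, so $Q_1(\theta_0)\le0$. Applying (2), then (1), then (2) again gives

$$L_1(\theta_0)\le4\delta^2,\qquad L_2(\theta_0)\le\frac{4b}{a}\delta^2,\qquad Q_2(\theta_0)\le\Big(\frac{6b}a+2\Big)\delta^2.$$

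All three bounds are below $\gamma$.

Now suppose that $\lambda\in\Lambda_n$ and $D\not\subset\widehat S_n(\lambda)$. Then $\lambda>\lambda_0$, so $\widehat\beta(\lambda)$ is $K$-sparse. By (3), both $L_1$ and $Q_2$ exceed $\gamma$ at $\widehat\beta(\lambda)$. Thus $\lambda$ minimizes neither criterion.

*Part 3.* Condition on $\mathcal D_1$, $\mathcal D_2$ and the design $X$ of $\mathcal D_3$. Suppose that $M=\widehat S_n$ is nonempty and contains $D$. By (A4), $X_M$ has full rank, and normal linear model theory gives

$$T_j=\frac{\beta_j/\sigma_j+Z_j}{W},\qquad \sigma_j^2=\sigma^2\big[(X_M^TX_M)^{-1}\big]_{jj}.\tag{6}$$

Here $Z_j\sim N(0,1)$ is independent of $W=\widehat\sigma/\sigma$, and $(n-m)W^2\sim\chi^2_{n-m}$.

The function $g(x)=\mathbb P(|Z|\le x)$ is increasing and concave on $[0,\infty)$, with $g(0)=0$. Therefore $g(Wc_n)\ge\min(W,1)g(c_n)\ge g(c_n)-|1-W^2|$. For $j\in M\setminus D$, it follows that

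$$\mathbb P(|T_j|>c_n)\le\frac\alpha m+\mathbb E|1-W^2|\le\frac\alpha m+\sqrt{\frac2{n-m}}.$$

Sum over $j$ and remove the conditioning to get

$$\mathbb P(\widehat D_n\not\subset D)\le\alpha+k\sqrt{\frac{2}{n-k}}+\mathbb P(D\not\subset\widehat S_n).\tag{7}$$

The last two terms tend to 0 and do not depend on $\alpha$. $\square$

PROOF OF COROLLARY 3.4. The first assertion follows from parts 2 and 3. For the second, (7) rules out false selections, so only power remains.

With high probability, $D\subset\widehat S_n$ and the smallest eigenvalue of $X_{\widehat S_n}^TX_{\widehat S_n}/n$ in $\mathcal D_3$ is at least $a/2$. The eigenvalue bound comes from (1) when $A\le C_1$, and from Lemma A.1 otherwise. On this event, $|\beta_j|/\sigma_j\ge(\psi/\sigma)\sqrt{an/2}$ for $j\in D$. In (6), $Z_j$ and $W$ are bounded in probability, while $c_n\le\sqrt{2\log(2k/\alpha_n)}=O(\sqrt{\log n})$. So all $s=O(1)$ members of $D$ are selected with high probability. $\square$

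PROOF OF LEMMA 3.2 FOR $A\ge C_1$. We work with $\mathcal D_1$, and use a bound on the $\ell_1$ norm in place of $\ell$-sparsity.

*Step 1: $p=O(n)$.* Fix a design satisfying (1), and let $U$ be uniform on the unit sphere of $\mathbb R^n$. By the upper bound in (1), fewer than $n$ columns have $(X_{\bullet j}^TU)^2>b$. Since $\|X_{\bullet j}\|^2\ge an$, taking expectations gives $p\,\mathbb P(nU_1^2>b/a)\le n$. This probability tends to $\mathbb P(Z^2>b/a)>0$. Hence $p=O(n)$, and so $\eta:=2\delta^2+b/n=o(n^{-1/2})$.

*Step 2: $\|\widetilde\beta(\lambda)\|_1\le H+1$ on $\Lambda_n$.* Let $w=X^T\varepsilon/n$. Given a design satisfying (1), each $w_j$ is normal with variance at least $a\sigma^2/n$. Thus $\mathbb P(|w_j|\le\eta\mid X)\to0$ uniformly in $j$. By Markov's inequality, with high probability $|w_j|>\eta$ for at least half of the indices $j\le n$.

Put $u_j=\operatorname{sign}(w_j)/n$ for $j\le n$, and $u_j=0$ otherwise. By (1) and (2), for every $\lambda\in\Lambda_n$,

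$$Q(\beta+u)=\|u\|_X^2-2w^Tu<b/n-\eta=-2\delta^2\le Q(\widetilde\beta(\lambda)).$$

A vector that fits strictly better than a lasso solution cannot also have smaller $\ell_1$ norm. So $\|\widetilde\beta(\lambda)\|_1\le\|\beta+u\|_1\le H+1$.

*Step 3: truncation.* Given an $n$-sparse $v$, let $v'$ keep only its $\ell$ largest entries in absolute value. The other entries are at most $\|v\|_1/\ell$ in size, so $\|v-v'\|^2\le\|v\|_1^2/\ell$. By (1),

$$\sqrt a\,\|v\|_\infty\le\|v'\|_X\le\|v\|_X+\sqrt{b/\ell}\,\|v\|_1.\tag{8}$$

Take $v=\widetilde\beta(\lambda)-\beta$, with $\lambda\in\Lambda_n$ and $\lambda\le\lambda_0$. Then $\|v\|_1\le2H+1$ by Step 2. Also $\|v\|_X^2\le2\gamma+4\delta^2$ by (2) and (5), both of which hold for every $A$. Hence $\|v\|_\infty\le\psi/\sqrt2+o(1)<\psi$, uniformly in $\lambda$, and no member of $D$ is omitted. $\square$

**5. Discussion.** The proof gives a little more than was stated. Theorem 3.3 does not use (A5). Since $p=O(n)$, it requires of the size limit only that $k\to\infty$ and $k\log n=o(\sqrt n)$. This is within a logarithmic factor of the limit $k=\sqrt n$ that Wasserman and Roeder use in their simulations.

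Step 1 shows that the bound on $\Phi_n(n)$ in (A4) excludes the exponential growth of $p$ that (A2) permits. Belloni and Chernozhukov (2013) note that this eigenvalue can diverge for Gaussian designs. When $A<C_1$, however, we do not use Step 1, and we apply the upper bound in (1) only to $\ell$-sparse vectors. In that range Theorem 3.3 and Corollary 3.4 hold, with the same proofs, if $\Phi_n(n)$ is replaced by $\Phi_n(\ell)$ in (A4). This weaker assumption does allow exponentially many covariates.

Step 2 absorbs part of the noise with a vector of small $\ell_1$ norm. It is similar in spirit to the use of the quotient property in compressed sensing [Wojtaszczyk (2010)].

## APPENDIX: POWER WHEN $A>C_1$

The following lemma plays no part in Theorem 3.3. It is needed only for consistency when $A>C_1$, where (A4) does not directly bound the standard errors. The proof splits a model into small, nearly orthogonal groups. The counting of connected sets in a correlation graph is borrowed from graphlet screening [Jin, Zhang and Zhang (2014)].

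We use two standard inequalities [Boucheron, Lugosi and Massart (2013)]. By the Gaussian Poincaré inequality, a $C$-Lipschitz function of $\varepsilon$ has variance at most $C^2\sigma^2$. By Hoeffding's inequality, an average of $n$ independent centered variables in $[-C,C]$ exceeds $\rho$ in absolute value with probability at most $2e^{-n\rho^2/(2C^2)}$.

LEMMA A.1. *With high probability, for all $\lambda\in\Lambda_n$ and $M=\widehat S_n(\lambda)\cup D$, the smallest eigenvalue of $X_M^TX_M/n$ in $\mathcal D_3$ is at least $a/2$.*

PROOF. Until the last step we use $\mathcal D_1$. Probabilities are computed given a design satisfying (1), and the resulting events are intersected with $E_n$. Recall that $p=O(n)$, so $\delta=O(\log n/\sqrt n)$. Put $G=X^TX/n$, $w=X^T\varepsilon/n$, $t=\lambda/(2n)$, $v=\widetilde\beta(\lambda)-\beta$ and $c=2s/\sqrt a$. The optimality conditions for the lasso are

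$$Gv=w-t\zeta,\qquad\|\zeta\|_\infty\le1,\qquad\zeta_j=\operatorname{sign}\widetilde\beta_j(\lambda)\ \text{ for }j\in\widehat S_n(\lambda).$$

*A local bound.* For $J\subset M$, let $u$ equal $v$ on $J$ and $0$ elsewhere, and put $e_J=\|P_J\varepsilon\|/\sqrt n$. Suppose that

$$|[G(v-u)]_j|\le t/2\qquad\text{for all }j\in J.\tag{9}$$

By (8), $u^T\zeta\ge\|u\|_1-2s\|u\|_\infty\ge\frac34\|u\|_1-c\|u\|_X$. Multiplying the optimality conditions by $u^T$ therefore gives $\|u\|_X^2+\frac t4\|u\|_1\le(e_J+ct)\|u\|_X$. It follows that

$$\|u\|_X\le e_J+ct,\qquad t\|u\|_1\le(e_J+ct)^2.\tag{10}$$

In particular, (10) holds for $J=M$, where $u=v$ and $e_J\le\delta$.

*The penalty is not too small.* Let $\tau=(\log n)^{1/4}/\sqrt n$ and $F=\sum_{j\le n}(|w_j|-\tau)_+$. By (1), $F$ is a $\sqrt b$-Lipschitz function of $\varepsilon$, so its variance is bounded. Its mean is at least

$$n\tau\,\mathbb P\big(\sigma\sqrt a\,|Z|>2(\log n)^{1/4}\big)=n^{1/2-o(1)}.$$

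Thus $F>n^{1/3}$ with high probability. If some $\lambda\in\Lambda_n$ had $t\le\tau$, then (10) would give $F\le\sum_{j\le n}|(Gv)_j|\le\sqrt{bn}\,\|v\|_X=O(\log n)$. So $t>\tau$ throughout $\Lambda_n$, and (10) gives $\|v\|_1=O(t(\log n)^{3/2})$.

*The groups are small.* Let $\rho=(\log n)^{-2}$, and join distinct indices $i,j$ when $|G_{ij}|>\rho$. By (1), any $n$ entries in a column of $G$ have sum of squares at most $b^2$. So all degrees are at most $d=b^2/\rho^2$. A connected set of size $h$ is traced by a walk of length $2(h-1)$, so there are at most $pd^{2h}$ such sets. By (4), outside an event of probability at most

$$p\sum_{h>\ell}\Big(\sqrt2\,d^2e^{-(\log n)^{1/4}/4}\Big)^h\to0,$$

every connected $J$ with $|J|>\ell$ has $e_J^2\le\sigma^2|J|(\log n)^{1/4}/n=o(|J|\tau^2)$.

Let $J$ be a component of the graph induced on $M$. It satisfies (9), because $\rho\|v\|_1=o(t)$. Hence $|w_j-(Gu)_j|\ge t/2$ for $j\in J\setminus D$. By (1) and (10),

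$$\frac t2\sqrt{|J\setminus D|}\le\frac1n\big\|X_J^T(P_J\varepsilon-Xu)\big\|\le\sqrt b\,(2e_J+ct).$$

If $|J|>\ell$, the right-hand side is $o(t\sqrt{|J|})$, uniformly in $J$ and $\lambda$. This is impossible, so every component has at most $\ell$ members.

*The third sample.* Let $G'$ be the matrix $X^TX/n$ of $\mathcal D_3$. By (A5) and Hoeffding's inequality, $\max_{i,j}|G'_{ij}-G_{ij}|\le\rho$, except with probability at most $2p^2e^{-n\rho^2/(8B^4)}\to0$. Partition the restriction of $G'$ to $M$ according to the components above. By (1), each diagonal block has smallest eigenvalue at least $a$. The remaining entries are at most $2\rho$ in absolute value, so they form a matrix of operator norm at most $2r\rho\to0$. $\square$
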